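\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}

\def\A{\mathcal A}
\def\At{\widetilde{\mathcal A}}
\def\En{\mathcal E}
\def\Tr{\operatorname{Tr}}
\def\Ran{\operatorname{Ran}}
\def\eps{\varepsilon}

\begin{document}

\title{Young's inequality for the $s$-numbers of a product of $n$ operators in semi-finite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For positive $\tau$-measurable operators $a_1,\dots,a_n$ and exponents with $\sum 1/p_i=1$, we study the inequality $\mu_{cs}(a_1\cdots a_n)\le C\mu_s(\sum a_i^{p_i}/p_i)$. For every choice of exponents we find the least possible $c$ exactly, and the least possible $C$ up to an absolute factor. For equal exponents the former is $\lceil n/3\rceil$ and the latter has order $\sqrt n$. The same constant governs Young's inequality for symmetric norms. It follows that the case $c=C=1$, conjectured by Lin for matrices, holds precisely when $n=2$, or $n=3$ and $p_1,p_3\ge 2$. For these exponents and $\tau$-compact operators, equality holds only if all the $a_i^{p_i}$ coincide.
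\end{abstract}

\section{Introduction}

If $p_1,\dots,p_n>1$ and $\sum 1/p_i=1$, Young's inequality for positive numbers reads
$$
\alpha_1\cdots\alpha_n\le \frac{\alpha_1^{p_1}}{p_1}+\dots+\frac{\alpha_n^{p_n}}{p_n},
$$
and the two sides agree only when all the $\alpha_i^{p_i}$ coincide. For numbers it follows from the case $n=2$ by induction. For operators the induction breaks down, since a product of positive operators need not be positive. Our aim is to find out what takes its place.

\medskip

Throughout, $n\ge2$, the exponents are as above, $a_1,\dots,a_n$ are positive $\tau$-measurable operators affiliated with a semi-finite von Neumann algebra, and
$$
T=a_1\cdots a_n,\qquad D=\sum_{i=1}^n\frac1{p_i}\,a_i^{p_i}.
$$
For $n=2$ the $s$-numbers satisfy
\begin{equation}\label{young}
\mu_s(T)\le\mu_s(D),\qquad s>0.
\end{equation}
For matrices this is due to Bhatia and Kittaneh \cite{bk} when $p_1=p_2=2$, and to Ando \cite{ando} in general. It was extended to compact operators in \cite{efz}, to semi-finite algebras by Farenick and Manjegani \cite{fm}, and to unbounded operators by Larotonda \cite{lar}. In \cite{lar} it is also shown that equality for all $s$ forces $a_1^{p_1}=a_2^{p_2}$, provided the operators are $\tau$-compact and $\mu_s(T)$ is locally square integrable.

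In 2024 Lin conjectured that (\ref{young}) holds for any number of matrices (we quote the conjecture from \cite[Conjecture 1]{pang}). Pang \cite{pang} refuted this by giving, for each $n\ge3$, one choice of exponents for which it fails. This leaves two questions. For which exponents is (\ref{young}) true? And what is the correct inequality for the others? The natural candidates are
\begin{equation}\label{general}
\mu_{cs}(T)\le C\,\mu_s(D),\qquad s>0,
\end{equation}
with $c,C>0$ depending only on the exponents. Estimating each factor separately gives $c=n$ and $C=\prod p_i^{1/p_i}$, that is, $c=C=n$ for equal exponents.

\medskip

We answer both questions in terms of two numbers. Call the exponents \emph{exceptional} if $3$ divides $n$ and $p_j<2$ for some $j\not\equiv2\pmod 3$, and put
$$
\kappa=\begin{cases} n/3+1&\text{if the exponents are exceptional,}\\ \lceil n/3\rceil&\text{otherwise.}\end{cases}
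$$
Call a partition $\mathcal I$ of $\{1,\dots,n\}$ into intervals \emph{admissible} if $\sum_{I\in\mathcal I}1/|I|\le1$, and put
$$
\Gamma=\max_{\mathcal I\text{ admissible}}\ \prod_{I\in\mathcal I}\omega_I^{-\omega_I},\qquad\text{where }\ \omega_I=\sum_{i\in I}\frac1{p_i}.
$$
One always has $1\le\Gamma\le\sqrt n$, and $\Gamma\ge\sqrt n-2$ for equal exponents. The main result, Theorem \ref{main}, says that
\begin{center}
\emph{(\ref{general}) holds with some constant if and only if $c\ge\kappa$,\\ and the best constant then lies between $\Gamma/8$ and $10\,\Gamma$.}
\end{center}
When $\kappa=1$ the constant is $1$, and we settle the case of equality without any integrability hypothesis. For instance, the singular values of positive matrices satisfy
$$
s_k(ABC)\le \tfrac13\, s_k(A^3+B^3+C^3),
$$
while for four or more factors no such inequality holds, whatever the exponents and the constant. For symmetric norms the dilation $c$ disappears: $\|T\|_E\le4\Gamma\|D\|_E$, and $\Gamma$ is again the right order.

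\medskip

The idea is to follow a vector, or a projection, through the product. Its direction traces a path, and each change of direction costs part of the norm. A cheap path splits into few short pieces, and along a short piece all the projections lie under one operator of small trace.

\medskip

Section 2 contains what we need about $s$-numbers and logarithms. Section 3 gives two reductions and the covering lemma for paths of projections. In Section 4 we treat three factors, then any number of factors, then the examples which prove optimality, and we end with symmetric norms.

\section{Singular numbers and distribution functions}

Let $\A\subset\mathcal B(\mathcal H)$ be a von Neumann algebra with a faithful normal semi-finite trace $\tau$. The $\tau$-measurable operators form a $*$-algebra $\At$, whose operations are continuous for convergence in measure. The $s$-numbers of $x\in\At$ are
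$$
\mu_s(x)=\inf\{\|xe\|:\ e\in\A\text{ a projection},\ \tau(1-e)\le s\}.
$$
For a matrix and the usual trace, $\mu_s(x)=s_{k+1}(x)$ when $k\le s<k+1$. For self-adjoint $h\in\At$ we write $h_+$ for its positive part and
$$
d_h(\lambda)=\tau(\chi_{(\lambda,\infty)}(h)).
$$
An operator $x$ is \emph{$\tau$-compact} if $d_{|x|}(\lambda)<\infty$ for all $\lambda>0$. The following facts are in Fack and Kosaki \cite[Proposition 2.2, Lemmas 2.5, 3.4 and 4.1]{fk}.
\begin{itemize}
\item $\mu_s(x)=\min\{\lambda\ge0: d_{|x|}(\lambda)\le s\}$. Hence $d_{|x|}(\lambda)$ is the Lebesgue measure of $\{s>0:\mu_s(x)>\lambda\}$.
\item If $0\le x\le y$, then $\mu_s(x)\le\mu_s(y)$.
\item If $x_k\to x$ in measure, then $\mu_s(x)\le\liminf_k\mu_s(x_k)$.
\item If $\A$ is diffuse and $x\ge0$, then $\int_0^t\mu_s(x)ds$ is the supremum of $\tau(exe)$ over the projections with $\tau(e)\le t$.
\end{itemize}

The first lemma is a form of the law of inertia.

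\begin{lem}\label{inertia}
Let $h,k,y\in\At$, with $h,k$ self-adjoint and $h\le y^*ky$. Then $d_h(0)\le d_k(0)$. In particular, $h\le k$ implies $d_h(\lambda)\le d_k(\lambda)$ for all real $\lambda$.
\end{lem}
\begin{proof}
Let $f$ be the right support of $k_+^{1/2}y$. It is equivalent to the left support, so $\tau(f)\le d_k(0)$. Put $g=(1-f)\wedge\chi_{(0,\infty)}(h)$. Then
$$
0\le gh_+g=ghg\le gy^*k_+yg=0.
$$
Thus $h_+^{1/2}g=0$, and $g=0$ because $g$ lies under the support of $h_+$. Therefore $\chi_{(0,\infty)}(h)$ is equivalent to a subprojection of $f$.
\end{proof}

The next lemma is used only for the case of equality. It is a local statement in the spirit of the Birman--Solomyak averaging formula \cite{bs}.

\begin{lem}\label{rigid}
Let $0\le x\in\At$ be $\tau$-compact, $0\le R\in\A$ and $0<\lambda_0<\lambda_1$. If $d_{x-R}=d_x$ on $[\lambda_0,\lambda_1]$, then $R\,\chi_{(\lambda_0,\lambda_1]}(x)=0$.
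\end{lem}
\begin{proof}
We first pass to bounded operators. Let $\rho(\lambda)=1-(1+\lambda)^{-1}$, an increasing function on $(-1,\infty)$, and set
$$
G=(1+x)^{-1},\qquad S=GRG,\qquad H=\rho(x),\qquad H_\eps=H-\eps S.
$$
For $0<\eps<1/(1+\|R\|)$, the resolvent identity gives
$$
(1+x-\eps R)^{-1}=G+\eps S+\eps^2\,GR(1+x-\eps R)^{-1}RG\ge G+\eps S,
$$
so $\rho(x-\eps R)\le H_\eps\le H$. By Lemma \ref{inertia}, for $\lambda\in[\lambda_0,\lambda_1]$,
$$
d_x(\lambda)=d_{x-R}(\lambda)\le d_{x-\eps R}(\lambda)\le d_{H_\eps}(\rho(\lambda))\le d_H(\rho(\lambda))=d_x(\lambda).
$$
Hence $d_{H_\eps}=d_H$ on $[\nu_0,\nu_1]$, where $\nu_i=\rho(\lambda_i)$.

For $\nu>0$ and $h\in\{H,H_\eps\}$ let $F_\nu(h)=\tau((h-\nu)_+)=\int_\nu^\infty d_h$, which is finite. We have $F_\nu(h)\ge\tau((h-\nu)f)$ for every projection $f$ of finite trace, with equality for $f=\chi_{(\nu,\infty)}(h)$. Therefore
\begin{align*}
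\eps\,\tau\big(S\chi_{(\nu_0,\infty)}(H_\eps)\big)&\le F_{\nu_0}(H)-F_{\nu_0}(H_\eps)\\
&=F_{\nu_1}(H)-F_{\nu_1}(H_\eps)\le\eps\,\tau\big(S\chi_{(\nu_1,\infty)}(H)\big).
\end{align*}
If $g$ is continuous and $0\le g\le\chi_{(\nu_0,\infty)}$, then $g(H_\eps)\to g(H)$ in norm as $\eps\to0$. Divide by $\eps$, use the lower semicontinuity of the trace, and then let $g$ increase to $\chi_{(\nu_0,\infty)}$. We get
$$
\tau\big(S\chi_{(\nu_0,\infty)}(H)\big)\le\tau\big(S\chi_{(\nu_1,\infty)}(H)\big)<\infty.
$$
So $\tau(eSe)=0$ for $e=\chi_{(\lambda_0,\lambda_1]}(x)$, that is, $R^{1/2}Ge=0$. Since $Ge$ is an invertible element of $e\A e$, we conclude that $Re=0$.
\end{proof}

We also collect some standard properties of the logarithm.

\begin{lem}\label{logs}
Let $x,F\in\A$ be positive and invertible, and let $e\in\A$ be a projection with $0<\tau(e)=t<\infty$.
\begin{enumerate}
\item If $u\in\A$ and $u^*u=e$, then $u^*(\log x)u\le\log(u^*xu)$ in $e\A e$.
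\item The function $L(y)=\tau(\log|y|)$ on the invertible elements of $e\A e$ satisfies $L(yz)=L(y)+L(z)$.
\item The positive map $\Phi_F(y)=\int_0^\infty(F+r)^{-1}y(F+r)^{-1}dr$ satisfies $\Phi_F(F)=1$ and $\log x\le\log F+\Phi_F(x)-1$.
\item If $\A$ is diffuse, then $\int_0^t\log\mu_s(x)ds$ is the supremum of $\tau(f\log x)$ over the projections with $\tau(f)=t$.
\end{enumerate}
\end{lem}
\begin{proof}
Item 1 is Jensen's operator inequality \cite{hp}. Item 2 is the multiplicativity of the Fuglede--Kadison determinant \cite{fkad}. For item 3, integrate over $r>0$ the inequality
$$
(F+r)^{-1}-(x+r)^{-1}\le(F+r)^{-1}(x-F)(F+r)^{-1}.
$$
For item 4, rescale so that $x\ge1$, and apply to $\log x$ the last fact in the list above. In a diffuse algebra, a projection of trace less than $t$ can be enlarged to one of trace $t$.
\end{proof}

\section{Reductions and paths of projections}

\subsection{Bounded invertible operators}\label{approx}

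Let $f_k(\alpha)=\min\{k,\max\{\alpha,1/k\}\}$, and let $T_k,D_k$ be the product and the sum built from the bounded invertible operators $f_k(a_i)$. Then $f_k(a_i)\to a_i$ in measure and $D_k\le D+1/k$. Hence
\begin{equation}\label{limit}
\mu_s(T)\le\liminf_k\mu_s(T_k),\qquad \mu_s(D_k)\le\mu_s(D)+1/k.
\end{equation}
So in proving our upper bounds we may assume that the $a_i$ are invertible elements of $\A$. We may also assume that $\A$ is diffuse, since tensoring with $L^\infty[0,1]$ preserves $s$-numbers \cite[p.~286]{fk}.

\subsection{Grouping the factors in triples}

Replacing a factor $a_j$ by two copies of $a_j^{1/2}$, each with exponent $2p_j$, changes neither $T$ nor $D$. We call this \emph{splitting} $a_j$. We also allow factors equal to $1$, with exponent $\infty$, which contribute nothing to $D$.

\begin{lem}\label{triples}
After splitting at most one factor and appending copies of $1$, we can write
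$$
T=(x_1y_1z_1)(x_2y_2z_2)\cdots(x_\kappa y_\kappa z_\kappa),
$$
where every $x_l$ and every $z_l$ has exponent at least $2$.
\end{lem}
\begin{proof}
At most one exponent is less than $2$. If there is none, use $n\le3\kappa$. Suppose that $p_j<2$. If $3$ divides $n$ and $j\equiv2\pmod3$, then $a_j$ is already the middle factor of a triple. In the remaining cases $n+1\le3\kappa$, and splitting $a_j$ makes all the exponents at least $2$.
\end{proof}

\subsection{Admissible partitions}

Let us check the bounds on $\Gamma$ stated in the introduction. The trivial partition gives $\Gamma\ge1$. An admissible partition with $m$ intervals satisfies $m^2\le\sum|I|\cdot\sum1/|I|\le n$, and $\prod\omega_I^{-\omega_I}\le m$ by concavity of the logarithm. Thus $\Gamma\le\sqrt n$. For equal exponents, take $m=\lfloor\sqrt n\rfloor$ intervals with lengths between $m$ and $m+2$. This gives $\Gamma\ge n/(m+2)\ge\sqrt n-2$.

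\medskip

The following covering lemma is where $\Gamma$ enters.

\begin{lem}\label{cover}
Let $e_1,\dots,e_n\in\A$ be projections of the same trace $t\in(0,\infty)$, and put
$$
\En=\sum_{i=1}^{n-1}\Big(1-\frac{\tau(e_ie_{i+1})}{t}\Big),\qquad K=1+3\sqrt\En.
$$
There are an admissible partition $\mathcal I$ and positive operators $w_I\in\A$, $I\in\mathcal I$, supported under $\bigvee_ie_i$, such that
$$
e_i\le w_I\ \text{ for all } i\in I,\qquad \tau(w_I)\le Kt.
$$
\end{lem}
\begin{proof}
Let $\delta_i=(1-\tau(e_ie_{i+1})/t)^{1/2}$ for $i<n$, and $\delta_n=0$. The operator $e_{i+1}-e_i$ has trace zero, its support has trace at most $2t$, and $\|e_{i+1}-e_i\|_2^2=2t\delta_i^2$. By the Cauchy--Schwarz inequality,
$$
\tau\big((e_{i+1}-e_i)_+\big)=\tfrac12\|e_{i+1}-e_i\|_1\le t\delta_i.
$$
For an interval $I$ define
$$
w_I=e_{\min I}+\sum_{i,\,i+1\in I}(e_{i+1}-e_i)_+.
$$
Telescoping shows that $e_i\le w_I$ for $i\in I$, and $\tau(w_I)\le t(1+\sum_{i\in I}\delta_i)$. It remains to find an admissible partition with $\sum_{i\in I}\delta_i\le3\sqrt\En$ for each $I$.

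If $\sum_i\delta_i\le\sqrt\En$, take the trivial partition. Otherwise $\En>0$. Run through the indices from left to right, and close an interval as soon as the sum of its $\delta_i$ exceeds $\sqrt\En$. Any indices left at the end are added to the last closed interval. Since each $\delta_i\le\sqrt\En$, all the intervals satisfy
$$
\sqrt\En<\sum_{i\in I}\delta_i\le3\sqrt\En.
$$
The left inequality gives $\En<|I|\sum_{i\in I}\delta_i^2$. Hence $\sum_I1/|I|\le\En^{-1}\sum_i\delta_i^2=1$.
\end{proof}

\section{Main results}

\subsection{Three factors and the case of equality}

\begin{teo}\label{three}
Suppose that $\kappa=1$, that is, $n=2$, or $n=3$ and $p_1,p_3\ge2$. Then $\mu_s(T)\le\mu_s(D)$ for all $s>0$. If the $a_i$ are $\tau$-compact, equality holds for all $s>0$ if and only if $a_1^{p_1}=\dots=a_n^{p_n}$.
\end{teo}
\begin{proof}
If $n=2$, splitting a factor with the smaller exponent reduces the statement to the case $n=3$. So let $n=3$, and write $a,b,c$ for $a_1,a_2,a_3$ and $y=bc$. Expanding both sides verifies the following identity in $\At$:
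\begin{equation}\label{identity}
y^*(a^2+2b+c^2-4)y-(T^*T-1)=(1-cbc)^2+2\,cb(1-b)^2c.
\end{equation}
The right side is positive.

For $0<\theta\le1$ and $\alpha\ge0$ let $\varphi_\theta(\alpha)=\alpha-1-(\alpha^\theta-1)/\theta$. This function is non-negative, and if $\theta<1$ it vanishes only at $\alpha=1$. Put $A_i=a_i^{p_i}$, $(\theta_1,\theta_2,\theta_3)=(2/p_1,1/p_2,2/p_3)$ and
$$
R_\lambda=\sum_{i=1}^3\frac{\lambda}{p_i}\,\varphi_{\theta_i}(A_i/\lambda)\ge0,\qquad\lambda>0.
$$
Then $a^2+2b+c^2-4=2(D-R_1-1)$. By (\ref{identity}) and Lemma \ref{inertia}, $d_{|T|}(1)\le d_{D-R_1}(1)$. Replacing each $a_i$ by $\lambda^{-1/p_i}a_i$, we obtain
\begin{equation}\label{count}
d_{|T|}(\lambda)\le d_{D-R_\lambda}(\lambda)\le d_D(\lambda),\qquad\lambda>0.
\end{equation}
This proves the inequality.

\smallskip

If the $A_i$ coincide, then $T=D$. Conversely, suppose that the $a_i$ are $\tau$-compact, so that $D$ is too, and that $\mu_s(T)=\mu_s(D)$ for all $s$. Then $d_{|T|}=d_D$. Fix $i$ with $\theta_i<1$, and numbers $0<\lambda_0<\lambda_1$. The function
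$$
g(\alpha)=\min\Big\{1,\ \min_{\lambda_0\le\lambda\le\lambda_1}\frac\lambda{p_i}\,\varphi_{\theta_i}(\alpha/\lambda)\Big\}
$$
is continuous, and its zero set is $[\lambda_0,\lambda_1]$. The bounded operator $R=g(A_i)$ satisfies $0\le R\le R_\lambda$ for $\lambda\in[\lambda_0,\lambda_1]$, so (\ref{count}) gives $d_{D-R}=d_D$ on that interval. By Lemma \ref{rigid},
$$
\chi_{(\lambda_0,\lambda_1]}(D)\le\chi_{[\lambda_0,\lambda_1]}(A_i).
$$
Let $\lambda>0$. Letting $\lambda_0\downarrow\lambda$ and $\lambda_1\uparrow\infty$ gives $\chi_{(\lambda,\infty)}(D)\le\chi_{(\lambda,\infty)}(A_i)$. Taking $\lambda_1=\lambda$ and $\lambda_0\downarrow0$, and using $\ker D\subset\ker A_i$, gives $\chi_{[0,\lambda]}(D)\le\chi_{[0,\lambda]}(A_i)$. Hence the spectral projections agree, and $A_i=D$.

Finally, $\theta_2<1$, and $\theta_1,\theta_3$ cannot both equal $1$. So two of the $A_i$ equal $D$, and then so does the third by the definition of $D$.
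\end{proof}

\begin{rem}
By polar decomposition $\mu_s(xby^*)=\mu_s(|x|\,b\,|y|)$. So here and below the first and last factors may be replaced by $x$ and $y^*$, for arbitrary $x,y\in\At$, with $|x|$ and $|y|$ appearing in $D$. In particular Theorem \ref{three} contains the equality theorem of \cite{lar}.
\end{rem}

\subsection{Any number of factors}

For non-zero vectors let $\angle(\xi,\eta)=\arccos\big(|\langle\xi,\eta\rangle|/\|\xi\|\|\eta\|\big)\in[0,\pi/2]$. This is the usual distance between lines, so it satisfies the triangle inequality. For a positive invertible $x\in\A$ with exponent $p$, and a unit vector $v$, write
$$
M(x,v)=\langle x^pv,v\rangle^{1/p}.
$$
For the factor $1$ with exponent $\infty$ we set $M(1,v)=1$.

\begin{lem}\label{moment}
We have $\langle x^{-1}v,v\rangle^{-1}\le M(x,v)$. If $p\ge2$, then also
$$
\|xv\|\le M(x,v)\,\big(\cos\angle(v,xv)\big)^{1-2/p}.
$$
\end{lem}
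\begin{proof}
The case $x=1$ is trivial. Let $m_k=\langle x^kv,v\rangle$. Jensen's inequality gives $m_{-1}^{-1}\le m_1\le m_p^{1/p}$. If $p\ge2$, H\"older's inequality gives $m_2^{p-1}\le m_1^{p-2}m_p$. Substitute $m_1=m_2^{1/2}\cos\angle(v,xv)$ and take $p$-th roots.
\end{proof}

\begin{prop}\label{upper}
For all $s>0$ we have $\mu_{\kappa s}(T)\le10\,\Gamma\,\mu_s(D)$.
\end{prop}
\begin{proof}
By (\ref{limit}) we may assume that the $a_i$ are bounded and invertible. Write $T$ as in Lemma \ref{triples}, and put
$$
Y_l=y_lz_l\,(x_{l+1}y_{l+1}z_{l+1})\cdots(x_\kappa y_\kappa z_\kappa),\qquad1\le l\le\kappa.
$$
Let $\lambda=\mu_s(D)$ and $q=\chi_{(\lambda,\infty)}(D)$, so that $\tau(q)\le s$. Let $f\in\A$ be the projection onto $\bigcap_l\ker(qY_l)$. The right support of each $qY_l$ has trace at most $s$, hence $\tau(1-f)\le\kappa s$. It therefore suffices to prove that $\|T\eta\|\le10\,\Gamma\lambda$ for every unit vector $\eta\in\Ran f$.

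Fix $\eta$, and write $Y_l\eta=N_lv_l$ with $N_l>0$ and $\|v_l\|=1$. Note that $qv_l=0$. For $l<\kappa$ let
$$
\phi_l=\angle(v_l,z_lv_l),\qquad\psi_l=\angle(z_lv_l,x_{l+1}v_{l+1}),\qquad\phi_l'=\angle(x_{l+1}v_{l+1},v_{l+1}),
$$
and $\beta_l=\angle(v_l,v_{l+1})$, so that $\beta_l\le\phi_l+\psi_l+\phi_l'$.

\smallskip

\textbf{Step 1: following the vector.} For $l<\kappa$ we have $N_l\,y_l^{-1}v_l=N_{l+1}\,z_lx_{l+1}v_{l+1}$. The inner product with $v_l$ gives
$$
N_l\langle y_l^{-1}v_l,v_l\rangle=N_{l+1}\,\|z_lv_l\|\,\|x_{l+1}v_{l+1}\|\cos\psi_l.
$$
Likewise $N_\kappa\langle y_\kappa^{-1}v_\kappa,v_\kappa\rangle=\langle\eta,z_\kappa v_\kappa\rangle\le\|z_\kappa v_\kappa\|$. Since $\|T\eta\|=N_1\|x_1v_1\|$, Lemma \ref{moment} yields
\begin{equation}\label{chain}
\|T\eta\|\le\prod_{l=1}^\kappa M(x_l,v_l)M(y_l,v_l)M(z_l,v_l)\ \cdot\prod_{l=1}^{\kappa-1}\gamma_l,
\end{equation}
where
$$
\gamma_l=(\cos\phi_l)^{1-2/r_l}\,\cos\psi_l\,(\cos\phi_l')^{1-2/r_l'}\le1
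$$
and $r_l,r_l'$ are the exponents of $z_l,x_{l+1}$.

\smallskip

\textbf{Step 2: the cost of turning.} Suppose that $r_l,r_l'\ge4$. From $\cos\phi\le e^{-\phi^2/2}$ and the Cauchy--Schwarz inequality,
$$
\gamma_l\le\exp\Big(-\frac{\phi_l^2}4-\frac{\psi_l^2}2-\frac{\phi_l'^{\,2}}4\Big)\le\exp\Big(-\frac{\beta_l^2}{10}\Big).
$$
The reciprocals of all the exponents add up to $1$, so the assumption $r_l,r_l'\ge4$ fails for at most three values of $l$. As $\sin^2\beta_l\le\min\{1,\beta_l^2\}$, we get
\begin{equation}\label{cost}
\prod_{l<\kappa}\gamma_l\le\exp\Big(\frac3{10}-\frac1{10}\sum_{l<\kappa}\sin^2\beta_l\Big).
\end{equation}

\smallskip

\textbf{Step 3: covering the path.} For each $i\le n$ let $l(i)$ be the index of the triple containing $a_i$. If $a_i$ was split and its halves lie in different triples, choose the one for which $\langle a_i^{p_i}v_l,v_l\rangle$ is larger. Put $\xi_i=v_{l(i)}$. The first product in (\ref{chain}) is then at most $\prod_i\langle a_i^{p_i}\xi_i,\xi_i\rangle^{1/p_i}$.

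The places chosen for $a_i$ and $a_{i+1}$ in the list of $3\kappa$ factors differ by at most $2$, so $l(i+1)-l(i)\in\{0,1\}$. Consequently
$$
\En:=\sum_{i<n}\big(1-|\langle\xi_i,\xi_{i+1}\rangle|^2\big)\le\sum_{l<\kappa}\sin^2\beta_l.
$$
Apply Lemma \ref{cover} in $\mathcal B(\mathcal H)$, with its usual trace $\Tr$, to the rank-one projections onto the $\xi_i$. The resulting operators $w_I$ are supported under $1-q$, where $D\le\lambda$. Hence
$$
\sum_{i\in I}\frac1{p_i}\langle a_i^{p_i}\xi_i,\xi_i\rangle\le\sum_{i\in I}\frac1{p_i}\Tr(w_Ia_i^{p_i})\le\Tr(w_ID)\le K\lambda.
$$
The arithmetic--geometric mean inequality on each interval now gives
$$
\prod_{i=1}^n\langle a_i^{p_i}\xi_i,\xi_i\rangle^{1/p_i}\le\prod_{I\in\mathcal I}\Big(\frac{K\lambda}{\omega_I}\Big)^{\omega_I}\le K\,\Gamma\lambda.
$$
Finally $K=1+3\sqrt\En\le\sqrt{46}\,\sqrt{1+\En/5}\le\sqrt{46}\,e^{\En/10}$. With (\ref{chain}) and (\ref{cost}), this gives $\|T\eta\|\le\sqrt{46}\,e^{3/10}\,\Gamma\lambda\le10\,\Gamma\lambda$.
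\end{proof}

\subsection{Optimality}

The first example uses slowly rotating rank-one projections. This mechanism appears in an example of Harrow and in the frames discussed by Recht and R\'e \cite{rr}, and again in \cite[Theorem 1]{pang}. Here we adapt the speed of rotation to the exponents.

\begin{prop}\label{lowerC}
For every choice of exponents there are positive matrices $a_i$ with $\|T\|\ge\Gamma/4$ and $\|D\|\le2$.
\end{prop}
\begin{proof}
Let $I_1,\dots,I_m$, listed from left to right, be an admissible partition which attains $\Gamma$. If $m=1$, take $a_i=1$. Otherwise each $N_k=|I_k|$ is at least $2$. Let $\epsilon_0,\dots,\epsilon_m$ be the standard basis of $\mathbb C^{m+1}$, with rank-one projections $P_0,\dots,P_m$. If $i$ is the $j$-th element of $I_k$, put
$$
\xi_i=\cos\Big(\frac{\pi j}{2N_k}\Big)\epsilon_{k-1}+\sin\Big(\frac{\pi j}{2N_k}\Big)\epsilon_k,\qquad a_i=\omega_{I_k}^{-1/p_i}\,\xi_i\xi_i^*.
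$$
Then $D\le\sum_k(P_{k-1}+P_k)\le2$, and
$$
\|T\|=\Gamma\prod_{i<n}\langle\xi_i,\xi_{i+1}\rangle\ge\Gamma\prod_{k=1}^m\cos^{N_k}\Big(\frac\pi{2N_k}\Big).
$$
The function $-\phi^{-2}\log\cos\phi$ increases on $(0,\pi/2)$. Comparing with $\phi=\pi/4$ gives $\cos^N(\pi/2N)\ge4^{-1/N}$ for $N\ge2$. Since $\sum1/N_k\le1$, we obtain $\|T\|\ge\Gamma/4$.
\end{proof}

In the second example, a single large eigenvalue of $D$ produces $\kappa$ large singular values of $T$. Its exceptional case is related to \cite[Theorem 2]{pang}, where large eigenvalues of the outer factors are also used.

\begin{prop}\label{lowerc}
Suppose that $\kappa\ge2$. There are positive invertible $\kappa\times\kappa$ matrices $a_i$ for which $s_2(D)$ stays bounded while $s_\kappa(T)$ is arbitrarily large.
\end{prop}
\begin{proof}
Let $\epsilon_0,\dots,\epsilon_{\kappa-1}$ be the standard basis, with rank-one projections $P_l$, and let $Q=1-P_0$. Write $b_i=a_i^{-1}$. Since
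$$
s_2(D)\le\|QDQ\|,\qquad s_\kappa(T)=\|b_1\cdots b_n\|^{-1},
$$
it is enough to make $b_1\cdots b_n$ small while every $Qb_i^{-p_i}Q$ stays bounded.

For a $2\times2$ matrix $W$ and $1\le l<\kappa$, let $W_{[l]}$ act as $W$ on the span of $\epsilon_0,\epsilon_l$, in this order, and as the identity on its orthogonal complement. Set
$$
X=\begin{pmatrix}5&2\\2&1\end{pmatrix},\qquad Y=\begin{pmatrix}1&-1\\-1&2\end{pmatrix},\qquad Z=Q+\eps P_0.
$$
These are positive definite, and $QZ^{-p}Q=Q$ for all $p$. The lower right entry of $XY$ is zero, so $QX_{[l]}Y_{[l]}Q=Q-P_l$.

\smallskip

\textbf{Non-exceptional exponents.} Here $n\ge3\kappa-2$. Take as $b_1,\dots,b_n$ the list
\begin{equation}\label{list}
Z,X_{[1]},Y_{[1]},\ \ Z,X_{[2]},Y_{[2]},\ \ \dots,\ \ Z,X_{[\kappa-1]},Y_{[\kappa-1]},\ \ Z,
\end{equation}
followed by identities. As $\eps\to0$, the product tends to $\prod_{l=1}^{\kappa-1}(Q-P_l)=0$.

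\smallskip

\textbf{Exceptional exponents.} Here $n=3\kappa-3$, and $p_j<2$ for some $j\not\equiv2\pmod3$. Reversing the order of the factors replaces $T$ by $T^*$ and $j$ by $n+1-j$. So we may assume that $j=3l-2$, with $1\le l<\kappa$. For $N\ge1$ let $P$ be the projection of $\mathbb C^2$ onto the line through $\zeta=(N,1)$, and put
$$
U=N^{-2/p_j}P+(1-P),\qquad V=\begin{pmatrix}2N^2&N\\N&1\end{pmatrix}.
$$
Both are positive definite. We have $\|V^{-1}\|\le\Tr(V^{-1})\le3$, and the lower right entry of $U^{-p_j}=N^2P+1-P$ is at most $2$.

In (\ref{list}), replace the three entries $Z,X_{[l]},Y_{[l]}$ by the two entries $U_{[l]},V_{[l]}$. The new list has $n$ entries, $U_{[l]}$ is in position $j$, and all the $Qb_i^{-p_i}Q$ are bounded uniformly in $\eps$ and $N$. The second column of $UV$ is $U\zeta=N^{-2/p_j}\zeta$, which tends to $0$ as $N\to\infty$ because $p_j<2$. Thus
$$
U_{[l]}V_{[l]}Q\longrightarrow Q-P_l=Q(Q-P_l)Q.
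$$
The entry after $V_{[l]}$ is $Z$. So letting first $\eps\to0$ and then $N\to\infty$, the product again tends to $\prod_{k=1}^{\kappa-1}(Q-P_k)=0$.
\end{proof}

We can now assemble the main theorem.

\begin{teo}\label{main}
Let $p_1,\dots,p_n>1$ satisfy $\sum1/p_i=1$, and let $c>0$. Let $C(c)\in[0,\infty]$ be the best constant $C$ such that
$$
\mu_{cs}(a_1\cdots a_n)\le C\,\mu_s\Big(\sum_{i=1}^n\frac1{p_i}a_i^{p_i}\Big)
$$
for every semi-finite $(\A,\tau)$, all positive $a_i\in\At$ and all $s>0$.
\begin{enumerate}
\item If $c<\kappa$, then $C(c)=\infty$.
\item If $c\ge\kappa$, then $\Gamma/8\le C(c)\le10\,\Gamma$.
\item If $c\ge\kappa=1$, then $C(c)=1$.
\end{enumerate}
The lower bounds already hold for matrices with the usual trace.
\end{teo}
\begin{proof}
Let $c<\kappa$. For $\kappa\times\kappa$ matrices we have $\mu_c(T)\ge s_\kappa(T)$ and $\mu_1(D)=s_2(D)$, so item 1 follows from Proposition \ref{lowerc} when $\kappa\ge2$. When $\kappa=1$, take $\A=\mathbb C$, $a_i=1$ and $s=1$.

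The upper bounds in items 2 and 3 come from Proposition \ref{upper} and Theorem \ref{three}, since $\mu_s$ is non-increasing in $s$. For matrices and small $s$, the inequality reads $\|T\|\le C\|D\|$. So the lower bound in item 2 comes from Proposition \ref{lowerC}, and the one in item 3 from $a_i=1$.
\end{proof}

The case $c=1$ decides Lin's conjecture for every choice of exponents.

\begin{coro}
The following are equivalent.
\begin{enumerate}
\item $\mu_s(T)\le\mu_s(D)$ for every semi-finite $(\A,\tau)$, all positive $a_i\in\At$ and all $s>0$.
\item There is a constant $C$ such that $s_k(T)\le C\,s_k(D)$ for all positive matrices $a_i$ and all $k$.
\item Either $n=2$, or $n=3$ and $p_1,p_3\ge2$.
\end{enumerate}
\end{coro}

\subsection{Symmetric norms}

A symmetric norm $\|\cdot\|_E$ is \emph{fully symmetric} if $\|x\|_E\le\|y\|_E$ whenever $\int_0^t\mu_s(x)ds\le\int_0^t\mu_s(y)ds$ for all $t>0$. Examples are the $L^p$-norms for $1\le p\le\infty$, the Ky Fan norms, and all unitarily invariant norms of matrices. Deducing a norm inequality from Theorem \ref{main} would cost a factor $\kappa$. We avoid this loss by following a whole projection through the product.

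\begin{teo}\label{norms}
For all $t>0$ and $\alpha>0$,
$$
\int_0^t\mu_s(T)^\alpha\,ds\le(4\Gamma)^\alpha\int_0^t\mu_s(D)^\alpha\,ds.
$$
In particular $\|T\|_E\le4\Gamma\,\|D\|_E$ for every fully symmetric norm. For the operator norm of matrices, no constant smaller than $\Gamma/8$ is possible.
\end{teo}
\begin{proof}
The last assertion is Proposition \ref{lowerC}. By Section \ref{approx} and Fatou's lemma, we may assume that $\A$ is diffuse and that the $a_i$ are bounded and invertible. We will prove that
\begin{equation}\label{logmaj}
\int_0^t\log\mu_s(T)\,ds\le\int_0^t\log\big(4\Gamma\mu_s(D)\big)\,ds
\end{equation}
for all finite $t\in(0,\tau(1)]$. The theorem then follows from the Hardy--Littlewood--P\'olya inequality for the increasing convex function $r\mapsto e^{\alpha r}$, since $s$-numbers vanish for $s\ge\tau(1)$.

Let $e$ be a projection of trace $t$, and put $u_{n+1}=e$. For $i=n,\dots,1$ take the polar decomposition
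$$
a_iu_{i+1}=u_ih_i.
$$
Then $u_i^*u_i=e$, and $h_i$ is positive and invertible in $e\A e$. The projections $e_i=u_iu_i^*$ have trace $t$, and $Te=u_1h_1\cdots h_n$. By items 1 and 2 of Lemma \ref{logs},
$$
\tau(e\log|T|)\le\tfrac12L(eT^*Te)=\sum_{i=1}^nL(h_i).
$$
Now $u_i^*u_{i+1}=(u_i^*a_i^{-1}u_i)h_i$, which is invertible in $e\A e$. Hence
$$
L(h_i)=L(u_i^*u_{i+1})-L(u_i^*a_i^{-1}u_i).
$$
By Lemma \ref{logs}.1, $-L(u_i^*a_i^{-1}u_i)\le\tau(e_i\log a_i)$. Since $\log r\le r-1$,
$$
L(u_i^*u_{i+1})=\tfrac12\,\tau\big(\log(u_{i+1}^*e_iu_{i+1})\big)\le-\tfrac12\big(t-\tau(e_ie_{i+1})\big)\le0.
$$
Apply Lemma \ref{cover} to $e_1,\dots,e_n$. With its notation, we have shown that
\begin{equation}\label{det}
\tau(e\log|T|)\le\sum_{i=1}^n\tau(e_i\log a_i)-\frac{t\En}2.
\end{equation}

Fix $I\in\mathcal I$ and let $F=(K/\omega_I)D$, so that $\Phi_F(D)=\omega_I/K$. Since $\Phi_F$ is positive and $e_i\le w_I$ for $i\in I$,
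$$
\sum_{i\in I}\frac1{p_i}\,\tau\big(e_i\Phi_F(a_i^{p_i})\big)\le\tau\big(w_I\Phi_F(D)\big)\le t\,\omega_I.
$$
Apply Lemma \ref{logs}.3 to each $a_i^{p_i}$, and then Lemma \ref{logs}.4 to $D$. This gives
$$
\sum_{i\in I}\tau(e_i\log a_i)\le\sum_{i\in I}\frac1{p_i}\tau(e_i\log F)\le\omega_I\int_0^t\log\mu_s(D)\,ds+t\,\omega_I\log\frac K{\omega_I}.
$$
Summing over $I$ and using (\ref{det}), we obtain
$$
\tau(e\log|T|)\le\int_0^t\log\mu_s(D)\,ds+t\log\big(\Gamma Ke^{-\En/2}\big).
$$
Here $K=1+3\sqrt\En\le\sqrt{10}\sqrt{1+\En}\le4e^{\En/2}$. Taking the supremum over $e$ proves (\ref{logmaj}), by Lemma \ref{logs}.4.
\end{proof}

When $\kappa=1$, Theorem \ref{three} gives $\|T\|_E\le\|D\|_E$ for every symmetric norm. Suppose moreover that the $a_i$ are $\tau$-compact and that the norm is strictly increasing in the sense of \cite{lar}: for $x,y\in E$, the relations $\mu(x)\le\mu(y)$ and $\|x\|_E=\|y\|_E$ force $\mu(x)=\mu(y)$. Then, for $D\in E$, the two norms are equal exactly when all the $a_i^{p_i}$ coincide.

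\end{document}
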